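\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\ii}{\mathrm i}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Ovals of maximally inflected hyperbolic curves]{On the ovals of maximally inflected hyperbolic curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the outer oval of a non-singular maximally inflected hyperbolic curve of degree $2d\ge4$ contains at least six real inflection points. This settles a problem of Arroyo, Brugall\'e and L\'opez de Medrano. We determine all possible numbers of line segments in the boundary of the convex hull of such a curve in $\RR^2$: for $d\geq 3$ they are the integers from $3$ to $2d(d-1)$. We also determine, in every degree, all possible numbers of inflection points on the outer component. Finally we show that, for $k\le d^{1/3}$, any distribution of the inflection points which avoids the $k$ innermost ovals is realized up to an error $O(d^2/k)$.
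\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Klein \cite{Kle}, the number of real inflection points of a non-singular real plane curve of degree $n$ does not exceed $n(n-2)$. Curves with that many distinct real inflection points are called \emph{maximally inflected}. The ways in which these points can be shared among the components of the curve are known for quartics \cite{BL} and for hyperbolic sextics \cite{ABL}; see \cite{KS} for rational curves. This paper deals with hyperbolic curves of arbitrary degree.

Throughout, \emph{non-singular} means non-singular in $\CP$, and a curve $C$ is \emph{in $\RR^2$} if its real part $\RR C$ misses the line at infinity. The curve $C$ is \emph{hyperbolic} if all real lines through some point of $\RP\smallsetminus\RR C$ meet $C$ in real points only. If it is also non-singular, of degree $2d$ or $2d+1$, then $\RR C$ consists of $d$ nested ovals, together with a pseudo-line when the degree is odd. We number the ovals $O_1,\dots,O_d$ from the outside. The \emph{outer component} of $C$ is $O_1$ in even degree, and the pseudo-line in odd degree.

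\subsection{Line segments in the boundary of the convex hull}
For a curve $C$ in $\RR^2$, let $s(C)$ be the number of maximal line segments in the boundary of the convex hull of $\RR C$. Let $C$ be non-singular and hyperbolic, of degree $2d$. As observed in \cite[Section 1.1]{ABL}, each segment cuts off an arc of $O_1$ with at least two inflection points, so that
\begin{equation}\label{eq:s}
2s(C)\le \#\{\text{inflection points on }O_1\}\le 4d(d-1).
\end{equation}
In answer to a question from \cite{DSV}, Arroyo, Brugall\'e and L\'opez de Medrano proved that every integer between $4$ and $2d(d-1)$ equals $s(C)$ for some maximally inflected $C$ of this kind \cite[Theorem 1.1]{ABL}. Our first result gives the exact range.

\begin{thm}\label{thm:hull}
Let $d\ge2$ and $r\geq0$ be integers. A non-singular maximally inflected hyperbolic curve $C$ of degree $2d$ in $\RR^2$ with $s(C)=r$ exists if and only if
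\[
3\le r\le 2d(d-1)\qquad\text{and}\qquad (d,r)\ne(2,3).
\]
\end{thm}

The lower bound is proved in Section \ref{sec:obs}, and does not require $C$ to be hyperbolic. By Klein's formula, the intersections of $C$ with the lines missing the interior of its convex hull form an unramified covering of a disc. The bound then comes from a winding number.

\subsection{Inflection points on the outer component}
It is shown in \cite[Theorem 1.2]{ABL} that the outer oval of a maximally inflected hyperbolic sextic has $6,8,\dots,22$ or $24$ inflection points, and that all these values occur. The lower bound there rests on a braid computation specific to degree $6$. Whether the outer oval can be free of inflection points in higher degree is left in \cite{ABL} as an open problem. The answer is negative, and the classification extends to all degrees.

\begin{thm}\label{thm:outer}
Let $n\ge3$ and $m$ be integers. A non-singular maximally inflected hyperbolic curve of degree $n$ in $\RP$ with exactly $m$ inflection points on its outer component exists if and only if $m\equiv n \pmod 2$ and
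\[
n(n-2)\ \ge\ m\ \ge\
\begin{cases}
3&\text{if $n$ is odd},\\
8&\text{if $n=4$},\\
6&\text{if $n\ge6$ is even}.
\end{cases}
\]
\end{thm}

The curves are constructed in Section \ref{sec:constr}, by refining the version of Hilbert's method used in \cite{ABL}. The proofs of Theorems \ref{thm:hull} and \ref{thm:outer} are completed in Section \ref{sec:proofs}.

\subsection{Hyperbolic curves of large degree}
Let $I_j(C)$ be the number of inflection points on $O_j$. In degree $2d$ these numbers add up to $4d(d-1)$ when $C$ is maximally inflected, and $I_d(C)=0$ by B\'ezout's theorem. The next theorem says that, to leading order, they are subject to no restriction away from the innermost ovals.

\begin{thm}\label{thm:asym}
There is an absolute constant $c$ with the following property. Let $k,d$ be integers with $1\le k\le d^{1/3}$. Let $b_1,\dots,b_d$ be non-negative real numbers with sum $4d(d-1)$, such that $b_j=0$ for $j>d-k$. Then some non-singular maximally inflected hyperbolic curve $C$ of degree $2d$ in $\RR^2$ satisfies
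\[
\sum_{j=1}^d|I_j(C)-b_j|\le c\,\frac{d^2}{k}.
\]
\end{thm}

For instance, a single prescribed oval can carry a proportion $1-o(1)$ of the inflection points as soon as the number of ovals inside it tends to infinity. Also, every probability measure on $[0,1]$ is a weak limit of measures $\frac1{4d(d-1)}\sum_jI_j(C)\,\delta_{j/d}$.

Theorem \ref{thm:asym} is proved in Section \ref{sec:large}, by running Hilbert's method along a curve of high degree. Like the curves with many real bitangents of Blomme, Brugall\'e and Garay \cite{BBG}, the resulting curves are close to a multiple conic. We do not determine the exact list of sequences $(I_1,\dots,I_d)$ for $d\ge4$.

\section{Construction of curves with a prescribed outer component}\label{sec:constr}

Hyperbolic curves, which may now be singular or reducible, are taken to be hyperbolic with respect to the origin $[0:0:1]$. We identify a curve with its equation $F(x,y,z)$, chosen so that $F(0,0,1)>0$. If the degree $n$ is $2d$ or $2d+1$, we write the roots of $z\mapsto F(\cos\theta,\sin\theta,z)$ as
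\[
\lambda_{-d}(\theta)\le\dots\le\lambda_d(\theta),
\]
the index $0$ being omitted when $n$ is even. Then $\lambda_{-j}(\theta)=-\lambda_j(\theta+\pi)$. The functions $\lambda_j$ with $j\ge0$ are the \emph{levels} of the curve, and the lowest one is its \emph{outer level}. A positive root is the inverse of a distance to the origin, so ``below'' means ``farther out''.

Multiple roots occur only at real singular points. For a non-singular curve, $\lambda_j$ parametrizes $O_j$ if $j\ge1$, and $\lambda_0$ covers the pseudo-line twice. The lines missing the origin are the graphs of the functions $u\cos\theta+v\sin\theta$. Hence the inflection points of a branch $z=\lambda(\theta)$ are the zeros of
\[
\kappa=\lambda+\lambda''.
\]

\subsection{Perturbation of nodal curves}
A \emph{flex} is a smooth real point at which $\kappa$ changes sign. A \emph{convex node} is a point with $z>0$ near which the curve is the union of two transverse graphs, both with $\kappa>0$. If $\lambda_1>0$, a convex node is given by $\lambda_j=\lambda_{j+1}$ for some $j\ge0$, and we assign it to the lower level $j$. The \emph{weight} $I_j$ of level $j$ is the number of its flexes in $\RP$ plus twice the number of nodes assigned to it.

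We call a hyperbolic curve of degree $n$ \emph{admissible} if it contains no line, $\lambda_1>0$, all its real singular points are convex nodes, and $\sum_jI_j=n(n-2)$. An ellipse around the origin is admissible. An admissible curve of even degree lies in $\RR^2$, and a non-singular admissible curve is maximally inflected. The next lemma is a form of Klein's remark that smoothing a node creates two inflection points; see \cite{Ron} and \cite[Section 2]{ABL}.

\begin{lemma}\label{lem:stable}
Let $C$ be admissible. Every hyperbolic curve $C'$ close enough to $C$ is admissible, with the same weights. Each flex of $C$ gives one flex of $C'$, and each smoothed node gives two, nearby and on the same level. Such curves $C'$ can be chosen non-singular.
\end{lemma}

\begin{proof}
Hyperbolic curves with simple roots form an open set, which is dense in the set of all hyperbolic curves \cite{Nui}. This gives the last assertion.

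Every sign change of $\kappa$ persists in $C'$. Near a node of level $j$, the Morse lemma shows that $C'$ either has a convex node or is smooth. In the second case its $j$-th level is a smooth function, uniformly close to the minimum of two transverse branches. Its second derivative is therefore very negative somewhere, while $\kappa>0$ at both ends of a small fixed interval around the node. This gives at least two flexes. Thus $I_j(C)\le I_j(C')$ for all $j$.

Likewise $I_j(C')\le I_j(C'')$ for a non-singular hyperbolic curve $C''$ close to $C'$. Klein's inequality for $C''$ forces equality everywhere.
\end{proof}

\begin{lemma}\label{lem:union}
Let $C$ and $C'$ be admissible of degrees $n$ and $n'$, with $n'$ even. If they meet in $nn'$ real points, all of which are convex nodes of $C\cup C'$, then $C\cup C'$ is admissible.
\end{lemma}

\begin{proof}
The total weight is $n(n-2)+n'(n'-2)+2nn'=(n+n')(n+n'-2)$. The other conditions are clear.
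\end{proof}

\begin{lemma}\label{lem:sign}
Let $G$ be a hyperbolic curve with $\lambda_1>0$, whose real singular points are transverse crossings of two graphs. Let $P$ be a form of the same degree. Assume that at each crossing $\lambda_j=\lambda_{j+1}$ one of the following holds:
\begin{enumerate}
\item $P$ has the sign that $G$ takes between the levels $j$ and $j+1$;
\item $P$ vanishes together with its gradient.
\end{enumerate}
Then $G+\epsilon P$ is hyperbolic for small $\epsilon>0$. The crossings of the first kind are smoothed, and the others persist.
\end{lemma}

\begin{proof}
Simple real roots stay real. Near a crossing of the first kind, $G+\epsilon P$ has the sign of $P$ at $z=\frac12(\lambda_j+\lambda_{j+1})$, and the opposite sign at a small fixed distance above and below. So it has two distinct real roots there. At a crossing of the second kind, $G+\epsilon P$ has a non-degenerate singular point, with branches close to those of $G$.
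\end{proof}

Let $f(\theta)$ be a trigonometric polynomial of degree at most $2$. Choose, linearly in $f$, a quadratic form $\hat f$ with $\hat f(\cos\theta,\sin\theta,1)=f(\theta)$. For small $\epsilon>0$, let $E(f)$ be the ellipse $z^2-x^2-y^2=2\epsilon\hat f$. Its level is $1+\epsilon f+O(\epsilon^2)$ in the $C^2$ norm.

Call a finite family of such functions \emph{simple} if the difference of any two has four simple zeros, and no three agree at a point. For a simple family and small $\epsilon$, the ellipses $E(f)$ are arranged in the same way as the graphs of the functions $f$. Their union is admissible by Lemma \ref{lem:union}.

\begin{exa}\label{exa:three}
Let $f_0=-\cos2\theta-\frac32\cos\theta$ and $f_m(\theta)=f_0(\theta-2\pi m/3)$. Then
\[
f_0+f_1+f_2=0,\qquad f_1-f_2=\sqrt3\,\sin\theta\,\bigl(2\cos\theta-\tfrac32\bigr).
\]
At the four zeros $0$, $\pi$, $\pm\arccos\frac34$ of $f_1-f_2$, the values of $f_0$ are $-\frac52$, $\frac12$, $-\frac54$, $-\frac54$. So the family is simple, and only the crossing at $\pi$ lies below the graph of $f_0$. By symmetry, exactly three of the twelve crossings lie on the lowest level. The three ellipses $E(f_m-f_0)$ therefore form an admissible sextic of outer weight $6$. One of them is the unit circle.
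\end{exa}

\begin{lemma}\label{lem:raise}
Let $D$ be an admissible curve of degree $n\geq4$. Assume that $D$ contains a circle $Q$ centred at the origin, which meets the rest of $D$ in $2(n-2)$ real points. Then admissible curves with the same outer weight as $D$ exist in all degrees $n+2,n+4,\dots$
\end{lemma}

\begin{proof}
We may assume that $Q$ is the unit circle $z=1$. It is nowhere below the outer level of $D$. It is strictly above this level over some interval $J$, which we choose free of nodes. Take $f$ with four simple zeros in $J$, and positive outside $J$.

The ellipse $E(f)$ meets $Q$ in four points, and the rest of $D$ in $2(n-2)$ points close to the nodes on $Q$. By Lemma \ref{lem:union}, $D\cup E(f)$ is admissible. Since $E(f)$ lies strictly above the outer level of $D$, the outer weight is unchanged. The new curve satisfies the same hypothesis, so we can iterate.
\end{proof}

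\subsection{Hilbert's method with a retained node}
Let $Q=z^2-x^2-y^2$. Call a hyperbolic curve $F$ of degree $n$ \emph{extremal} if it has simple roots, its outer level crosses $z=1$ at $2n$ points, and $FQ$ is admissible of outer weight $n(n+2)$. An ellipse around the origin meeting $Q$ in four real points is extremal. By convention, the line $z=2x$ is also called extremal.

When $n$ and $a$ are even, the following construction is essentially that of \cite{ABL}. Odd values of $a$ are obtained by keeping one node.

\begin{prop}\label{prop:hilbert}
Let $n\ge1$ and $0\le a\le2(n+2)$ be integers. There is an admissible curve of degree $n+4$ and of outer weight $n(n+2)+2a$ which satisfies the hypothesis of Lemma \ref{lem:raise}.
\end{prop}

\begin{proof}
Suppose that an extremal curve $F$ of degree $n$ is given, and let $\lambda$ be its outer level. Let $\mu\le\nu$ be the two lowest levels of $FQ$. We have $\mu\le1\le\nu$, and no other root of $FQ$ takes the value $1$. Choose an interval $J_+$ on which $\lambda>1$, and an interval $J_-$ on which $\lambda<1$. Then $\mu=1$ on $J_+$ and $\nu=1$ on $J_-$.

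\emph{The case $a=2m$.} Choose $n+2$ disjoint closed arcs of $Q$, of which $m$ lie over $J_+$ and the others over $J_-$. Let $P$ be the product of the equations of their chords. We fix its sign so that, on the rest of the circle $z=1$, it has the sign that $FQ$ takes between $\mu$ and $\nu$.

By Lemma \ref{lem:sign}, $F'=FQ+\epsilon P$ is hyperbolic with simple roots. By Lemma \ref{lem:stable} it is admissible, of outer weight $n(n+2)$; the case $n=1$ is discussed below. Let $\mu'<\nu'$ be its two lowest levels. Since $F'=\epsilon P$ on $Q$, we have:
\begin{itemize}
\item $\mu'>1$ inside the chosen arcs over $J_+$;
\item $\nu'<1$ inside the chosen arcs over $J_-$;
\item $\mu'<1<\nu'$ outside all the chosen arcs.
\end{itemize}
Over each chosen arc, the level crossing $Q$ is $C^2$-close to $1$, and so has $\kappa>0$. Hence $F'Q$ is admissible by Lemma \ref{lem:union}. The flexes of $F'$ occur where $|\mu'|<1$, so they stay on the outer level of $F'Q$. The outer weight of $F'Q$ is thus $n(n+2)+4m$.

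For $m=n+2$ the curve $F'$ is extremal. By induction, extremal curves exist in every degree.

\emph{The case $a=2m+1$.} Choose $n+1$ arcs, of which $m$ lie over $J_+$ and the others over $J_-$, and choose a node $p$ of $FQ$. Define $P$ as before, except that one chord $bb'$ is replaced by the two lines $bp$ and $pb'$. Then $P$ has degree $n+2$ and is singular at $p$, and $P|_Q$ has a zero of order exactly two at $p$.

By the same lemmas, $F'=FQ+\epsilon P$ is admissible of outer weight $n(n+2)$, with a single real node at $p$. The three properties above hold except at $p$. The intersection number of $F'$ and $Q$ at $p$ is $2$, so both branches of $F'$ are transverse to $Q$. Their slopes have opposite signs, because $\mu'<1<\nu'$ on both sides of $p$.

Let $Q'$ be the circle $z=1-\eta$, with $\eta>0$ very small. It passes below $p$, and crosses the level $\mu'$ twice near $p$. Its other intersections with $F'$ are close to those of $Q$. So $F'Q'$ is admissible. Compared with that of $F'$, its outer level loses the node $p$ and gains $2m+2$ nodes. Its outer weight is $n(n+2)+4m+2$.

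\emph{The case $n=1$.} Here $FQ$ contains a line, and Lemma \ref{lem:stable} is replaced by classical facts on cubics. The cubic $F'$ is irreducible, since any reducible cubic close to $FQ$ has two real nodes. So it is either non-singular with three real flexes, or has one node with real branches and one real flex. By B\'ezout's theorem its oval or loop is convex, and $\kappa\neq0$ on both branches at the node. Hence $F'$ is admissible of outer weight $3$.
\end{proof}

\section{The outer component of a maximally inflected curve}

\subsection{Obstructions}\label{sec:obs}
Let $C$ be a non-singular real curve of degree $n\geq2$. Let $m_p$ be the intersection multiplicity of $C$ with its tangent $T_p$ at $p$. Klein's formula, in the general form due to Schuh \cite{Sch} (see \cite{Vir,Wal} for modern proofs), reads
\[
\sum_{p\in\RR C}(m_p-2)+\sum_{p\notin\RR C,\ T_p\text{ real}}(m_p-1)=n(n-2).
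\]
It has the following immediate consequence.

\begin{lemma}\label{lem:klein}
If $C$ is maximally inflected, then $m_p\le3$ at every real point, and no real line is tangent to $C$ at a non-real point.
\end{lemma}

\begin{prop}\label{prop:three}
Let $C$ be a non-singular maximally inflected curve of degree $2d\ge4$ in $\RR^2$, hyperbolic or not. Then $s(C)\ge3$. If $d=2$, then $s(C)=4$.
\end{prop}

\begin{proof}
Let $H$ be the convex hull of $\RR C$, and place the origin in its interior. Put
\[
K=\{(u,v)\in\RR^2:\ ux+vy\le1\text{ for all }(x,y)\in H\}.
\]
We identify $(u,v)$ with the line $z=ux+vy$. Then $K$ is a closed disc. Its interior points are the lines missing $H$, and its boundary points are the supporting lines of $H$. On the complexification of each of these lines we use the coordinate
\[
\zeta=\frac{x+\ii y}{x-\ii y}.
\]
Complex conjugation becomes $\zeta\mapsto1/\bar\zeta$, and a real point with polar angle $\phi$ has $\zeta=e^{2\ii\phi}$.

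\emph{Step 1: a trivial covering.} Let $L\in K$. By Lemma \ref{lem:klein}, the non-real points of $L\cap C$ are simple. A real point of $L\cap C$ has even multiplicity, since $\RR C$ does not cross $L$. By the same lemma this multiplicity is $2$. Hence $L\cap C$ has exactly $d$ distinct points with $|\zeta|\le1$.

When $L$ moves a little in $K$, a real double point either remains double or splits into a conjugate pair. In both cases exactly one nearby point has $|\zeta|\le1$. These points therefore form a $d$-sheeted covering of $K$, which is trivial. So their coordinates are given by continuous functions
\[
w_1,\dots,w_d:K\longrightarrow\{|\zeta|\le1\},
\]
no two of which agree at any point of $K$.

\emph{Step 2: colours.} Put $s=s(C)$. The extreme points of $H$ lie on $\RR C$, and the only supporting line at such a point is the tangent. In particular two maximal segments of $\partial H$ have no common endpoint. If $s\ge1$, the boundary $\partial H$ thus consists, in counterclockwise order, of $A_1,S_1,\dots,A_s,S_s$, where the $A_m$ are closed arcs of $\RR C$ and the $S_m$ are segments. If $s=0$, it is an oval $A_1$ of $C$.

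For $p\in A_m$ there is a unique index $j$ with $w_j(T_p)=\zeta(p)$. By continuity it is constant on $A_m$, and we call it the \emph{colour} of $A_m$.

Suppose that $s=0$, and that $A_1$ has colour $1$. The point of $L\cap C$ with coordinate $w_1(L)$ is real exactly when $L\in\partial K$. This point determines $L$: it is the only real line through a non-real point, and the tangent at a real one. So the first sheet and its conjugate form an embedded sphere in $C$. This is impossible, since $C$ is a connected closed surface of positive genus.

Hence $s\ge1$. The endpoints of $S_m$ are distinct points with the same tangent, so $A_m$ and $A_{m+1}$ have different colours (indices are taken modulo $s$). In particular at least two colours occur. It remains to prove that \emph{if exactly two colours occur, then $s=4$}. Indeed, this excludes $s=2$, and it settles the case $d=2$.

\emph{Step 3: a winding number.} Let the colours be $1$ and $2$. Let $\alpha_m$ and $\beta_m$ be the angles subtended at the origin by $A_m$ and $S_m$. Then $0<\beta_m<\pi$ and $\sum_m(\alpha_m+\beta_m)=2\pi$.

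As $p$ runs through $A_1,\dots,A_s$, the line $T_p$ describes a loop in $K$. Since $w_1-w_2$ has no zero on $K$, the total variation of its argument along this loop is zero.

For $p\in A_m$ with polar angle $\phi$, one of the two numbers $w_1(T_p),w_2(T_p)$ equals $e^{2\ii\phi}$. Write the other as $\omega e^{2\ii\phi}$. Then $|\omega|\le1$, $\omega\ne1$, and
\[
w_1-w_2=\pm e^{2\ii\phi}(1-\omega),
\]
with a sign that is constant on $A_m$. The factor $1-\omega$ has positive real part, so its argument stays in $(-\frac\pi2,\frac\pi2)$.

The two neighbours of $A_m$ have the other colour. So $\omega=e^{-2\ii\beta_{m-1}}$ at the start of $A_m$, and $\omega=e^{2\ii\beta_m}$ at its end. The corresponding arguments of $1-\omega$ are $\frac\pi2-\beta_{m-1}$ and $\beta_m-\frac\pi2$. Therefore
\[
0=\sum_{m=1}^s\bigl(2\alpha_m+\beta_{m-1}+\beta_m-\pi\bigr)=4\pi-s\pi.\qedhere
\]
\end{proof}

In $\RP$ the outer oval may meet every line. The argument for that case is of Sturm type, and its conclusion is an instance of Ghomi's results on spherical curves \cite{Gho}. We include a direct proof.

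\begin{prop}\label{prop:six}
The outer oval of a non-singular maximally inflected hyperbolic curve $C$ of degree $2d\ge4$ in $\RP$ contains at least six inflection points.
\end{prop}

\begin{proof}
Among the functions $\ell=u\cos\theta+v\sin\theta$, choose one which maximizes $\gamma=\min(\lambda_1-\ell)$. Put $h=\lambda_1-\ell$. Then $\kappa=h+h''$, and
\begin{equation}\label{eq:anti}
h(\theta)+h(\theta+\pi)=\lambda_1(\theta)-\lambda_{-1}(\theta)>0.
\end{equation}
If $\gamma>0$, then $\lambda_{-1}<\ell<\lambda_1$, so the line $z=\ell$ misses $\RR C$. We send it to infinity, and apply Proposition \ref{prop:three} and \eqref{eq:s}.

Assume $\gamma\le0$. By maximality of $\gamma$, the set $\{h=\gamma\}$ is contained in no open half-circle. By \eqref{eq:anti} it contains no pair of antipodal points. By Carath\'eodory's theorem it therefore contains three points $\theta_1,\theta_2,\theta_3$ which cut the circle into arcs of length less than $\pi$. They alternate with their antipodes, at which $h>0$.

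Suppose that $h$ vanishes at $a$ and $b$, with $0<b-a<\pi$, and has no zero in between. For $\sigma=\sin\frac{\pi(\theta-a)}{b-a}$, integration by parts gives
\[
\int_a^b\kappa\,\sigma\,d\theta=\Bigl(1-\frac{\pi^2}{(b-a)^2}\Bigr)\int_a^bh\,\sigma\,d\theta .
\]
So $\kappa$ has the sign opposite to that of $h$ somewhere in $(a,b)$.

This applies to the three components of $\{h>0\}$ containing the points $\theta_m+\pi$. If $\gamma<0$, it also applies to the three components of $\{h<0\}$ containing the points $\theta_m$. If $\gamma=0$, then $h$ vanishes to order exactly two at each $\theta_m$ by Lemma \ref{lem:klein}, so that $\kappa(\theta_m)>0$. In both cases $\kappa$ changes sign at least six times.
\end{proof}

\subsection{Proof of Theorems \ref{thm:hull} and \ref{thm:outer}}\label{sec:proofs}
We start with Theorem \ref{thm:outer}. By Lemma \ref{lem:klein} all real inflection points are flexes. So their number is even on an oval and odd on a pseudo-line. A pseudo-line has at least three by M\"obius' theorem. The inner oval of a quartic has none, so the outer oval has eight. Together with Proposition \ref{prop:six}, this shows that the conditions are necessary.

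They are clearly sufficient for $n=3,4$. Let $n\ge5$. For each $n'\equiv n\pmod2$ with $1\le n'\le n-4$, Proposition \ref{prop:hilbert} and Lemma \ref{lem:raise} give admissible curves of degree $n$ with all outer weights of the right parity between $n'(n'+2)$ and $(n'+2)(n'+4)$. These ranges cover $[3,n(n-2)]$ for odd $n$, and $[8,n(n-2)]$ for even $n$. For even $n\ge6$, Example \ref{exa:three} and Lemma \ref{lem:raise} give the weight $6$. Lemma \ref{lem:stable} makes all these curves non-singular. This proves Theorem \ref{thm:outer}.

The conditions of Theorem \ref{thm:hull} are necessary by Proposition \ref{prop:three} and \eqref{eq:s}. The values $r\ge4$ are realized in \cite[Theorem 1.1]{ABL}. For $d\ge3$, the curve of outer weight $6$ just constructed lies in $\RR^2$. It has $s(C)\le3$ by \eqref{eq:s}, and hence $s(C)=3$ by Proposition \ref{prop:three}. \qed

\section{Maximally inflected hyperbolic curves of large degree}\label{sec:large}

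\subsection{Hilbert's method along several ovals}
Let $Q$ now be a non-singular admissible curve of degree $2R$, with levels $q_1<\dots<q_R$. Signs of forms on $\RR Q$ are taken with $z>0$. Suppose that $g_0=0,g_1,\dots,g_N$ are integer-valued step functions on $\RR Q$, with jumps $\pm1$, which satisfy the following conditions.
\begin{itemize}
\item[(A)] The functions $g_t$ and $g_{t+1}$ have no common jump, and $g_{t+1}-g_t\in\{0,1\}$.
\item[(B)] The function $g_t$ has $4R^2t$ jumps, all at points where $\kappa>0$. Some form $P_t$ of degree $2Rt$ vanishes at these points and has the sign $(-1)^{g_t}$ on the rest of $\RR Q$.
\end{itemize}
Consider a jump of $g_t$ on the level $q_l$, between the values $a$ and $a+1$. We define its \emph{rank} to be $a+1$ if $l$ is odd, and $t-a$ if $l$ is even.

\begin{prop}\label{prop:bundles}
There is an admissible curve $F_N$ of degree $2RN$, with simple roots, such that:
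\begin{enumerate}
\item its levels $(l-1)N+1,\dots,lN$ are close to $q_l$, and are $C^2$-close to $q_l$ outside a given neighbourhood of the jumps;
\item for $t<N$, each jump of $g_t$ of rank $m$ on $q_l$ produces two nearby flexes on the level $(l-1)N+m$, and all these flexes are distinct.
\end{enumerate}
The approximations can be made as close as desired.
\end{prop}

\begin{proof}
On $q_l$, put $h_t=g_t$ if $l$ is odd, and $h_t=t-g_t$ if $l$ is even. The functions $h_t$ also satisfy (A), and at a jump of rank $m$ the function $h_t$ passes between $m-1$ and $m$. Define
\[
F_0=1,\qquad F_t=F_{t-1}Q+(-1)^{Rt}\epsilon_tP_t,\qquad 1\gg\epsilon_1\gg\epsilon_2\gg\dots>0.
\]
The sign of $F_t$ on $q_l$ is
\begin{equation}\label{eq:sign}
(-1)^{Rt+g_t}=(-1)^{(R-l+1)t-h_t}.
\end{equation}
We prove the following by induction, starting from the trivial case $t=0$. The curves $F_t$ and $F_tQ$ are admissible, and $F_t$ has simple roots. The levels of $F_t$ form $R$ bundles of $t$ strands, the $l$-th bundle being close to $q_l$. Away from the jumps, exactly $h_t$ strands of this bundle lie below $q_l$.

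Assume this for $t$, and number the strands of each bundle from below. The nodes of $F_tQ$ are the jumps of $h_t$. At a jump of rank $m$ on $q_l$, the strands $m$ and $m+1$ of the $l$-th bundle of $F_tQ$ meet. Between these strands $F_tQ$ has the sign $(-1)^{(R-l+1)(t+1)-m}$. By (A) we have $h_{t+1}=m$ near the jump. So by \eqref{eq:sign} the perturbing term in $F_{t+1}$ has the same sign. By Lemmas \ref{lem:sign} and \ref{lem:stable}, the curve $F_{t+1}$ is admissible with simple roots, and has two flexes on strand $m$ near the jump.

The number of strands of the $l$-th bundle of $F_{t+1}$ below $q_l$ is $h_t$ or $h_t+1$ away from the nodes. Near a node of rank $m$ it is $m-1$, $m$ or $m+1$. By \eqref{eq:sign} it has the parity of $h_{t+1}$, so it equals $h_{t+1}$.

The jumps of $h_{t+1}$ are smooth points of $F_tQ$. Near them $F_{t+1}$ is $C^2$-close to $Q$, and so has $\kappa>0$. By (B) and B\'ezout's theorem, these jumps are all the intersection points of $F_{t+1}$ and $Q$, and the intersections are transverse. Thus $F_{t+1}Q$ is admissible by Lemma \ref{lem:union}. This completes the induction, and gives (1).

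Finally, consider the two flexes created at a jump of $h_t$ of rank $m$. For all $t'>t$ we have $h_{t'}\ge m$ on a fixed neighbourhood of the jump. There, strand $m$ of $F_{t'}$ lies below $q_l$, so it is also strand $m$ of $F_{t'}Q$. By Lemma \ref{lem:stable} the two flexes stay on strand $m$ at every later step, and remain distinct from all others. This gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:asym}}
The left-hand side in the theorem never exceeds $8d^2$, so we may assume $k\ge12$. Put
\[
N=\lfloor k/2\rfloor,\qquad R=\lfloor d/N\rfloor-1.
\]
Then $N\le d-RN<2N\le k$ and $N^3\le d$. The numbers $b_j/(4d(d-1))$ define a probability measure $\mu$ supported on $\{1,\dots,RN\}$. The required curve will be a smoothing of the union of a curve $F_N$ and $d-RN$ auxiliary ellipses.

\medskip
\emph{Step 1: subdivision of $\mu$.} Given $\beta\in\{0,\dots,N-1\}$, write each $j\in\{1,\dots,RN\}$ as
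\[
j=\beta+(l(j)-1)N+m(j),\qquad 0\le l(j)\le R,\quad 1\le m(j)\le N.
\]
We can choose $\beta$ so that
\[
\mu\{j:\ 3\le m(j)\le x+2\}\ge x/N\qquad\text{for }x=1,\dots,N-2.
\]
This is the classical cycle lemma. Indeed, a function $\Phi$ on $\mathbb Z$ with $\Phi(a)-\Phi(a-1)=\mu\{j\equiv a\bmod N\}-1/N$ is $N$-periodic, and it suffices that $\beta+2$ be a minimum point of $\Phi$.

Since $x^2/N^2\le x/N$, we can choose successively non-negative measures $\mu_1,\dots,\mu_{N-5}$, with sum at most $\mu$, such that $\mu_x$ has mass $(2x-1)/N^2$ and is supported on $\{3\le m(j)\le x+2\}$. Cut each $\mu_x$, in increasing order of $j$, into $R$ consecutive pieces $\mu_{x,1},\dots,\mu_{x,R}$ of equal mass, splitting atoms if necessary.

Call a pair $(i,l)$ \emph{used} if $\mu_{x,i}(j)>0$ for some $x$ and some $j$ with $l(j)=l$. Let $\sigma_i$ be the number of used pairs with first entry $i$. The pieces are consecutive, so each $x$ contributes at most $2R$ pairs. Hence
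\begin{equation}\label{eq:used}
\sigma_i\le R+1,\qquad \sum_i\sigma_i\le2RN.
\end{equation}

\medskip
\emph{Step 2: the ellipses.} The functions $f_i=\cos(2\theta-2\pi i/R)$, $1\le i\le R$, form a simple family. They have period $\pi$, and each is the largest somewhere and the smallest somewhere. So for $1\le l\le R$ there is a short closed interval $J_{i,l}\subset(0,\pi)$ on which these functions are distinct and $f_i$ is the $l$-th smallest. Put $J_{i,0}=J_{i,1}+\pi$.

For small $\delta>0$, each of the functions
\[
u=\cos^2\delta-\cos^2\theta,\qquad v=\sin\theta\,(\cos\theta-\cos\delta)
\]
has four simple zeros. On every $J_{i,l}$ we have $u>0$. Moreover $v<0$ on $J_{i,l}$ for $l\ge1$, and $v>0$ on $J_{i,0}$. For small $\rho>0$ consider the functions
\[
\rho^2f_i\quad(1\le i\le R),\qquad a\rho u\quad(1\le a\le d-RN-\beta),\qquad av\quad(1\le a\le\beta).
\]
The difference of any two has four simple zeros. After adding very small generic constants, we obtain a simple family.

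Let $A_1,\dots,A_R$ be the ellipses given by the first group, and let $B$ be the union of the $d-RN$ other ellipses. Over $J_{i,l}$ with $l\ge1$, exactly $\beta$ ellipses of $B$ lie below $A_1\cup\dots\cup A_R$, and the others lie above. Over $J_{i,0}$ they all lie above.

\medskip
\emph{Step 3: the step functions.} We first define them on the ellipses $A_i$. Choose $\theta_0$ such that $\theta_0$ and $\theta_0+\pi$ avoid all the intervals $J_{i,l}$ and the directions of all the nodes. Let $W_1\subset\dots\subset W_N$ be small intervals around $\theta_0$, each contained in the interior of the next.

Let $P_1$ be a product of $2R$ distinct lines through the origin with directions in $W_1$, taken positive outside $W_1\cup(W_1+\pi)$. Put $g_1=1$ where $P_1<0$, and $g_1=0$ elsewhere.

For $t\ge2$, define $g_t$ on $A_i$ as follows.
\begin{itemize}
\item Over $W_t\cup(W_t+\pi)$, put $g_t=1$.
\item Over $J_{i,l}$, for each used pair $(i,l)$, put $g_t=\lfloor(t-1)\varphi\rfloor$. Here $\varphi$ is a tent function which vanishes at the ends of $J_{i,l}$ and has maximum $1-\frac1{2N}$.
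\item Elsewhere, put $g_t=0$.
\end{itemize}
Condition (A) holds. Over a used interval, $g_t$ climbs from $0$ to $t-2$ and comes back. So it has jumps of all ranks $3,\dots,t-2$ there, and of all ranks $1,\dots,t-2$ if $l=0$.

So far $g_t$ has $4+2(t-2)\sigma_i$ jumps on $A_i$. Near any of them, $g_{t-1}$ and $g_{t+1}$ are constant, equal to the lower and the upper value of $g_t$. We may therefore \emph{triple} the jump, that is, replace it by three nearby jumps between the same two values, without violating (A). On $A_i$ we perform
\begin{equation}\label{eq:budget}
(2R-\sigma_i)(t-2)+2
\end{equation}
successive triplings of jumps of $g_t$, at places to be specified in Step 5. Then $g_t$ has $4R(t-2)+8$ jumps on $A_i$.

\medskip
\emph{Step 4: the curve.} For $t\ge2$, join the jumps of $g_t$ on $A_i$ in pairs by lines. Let $S_{t,i}$ be the product of these $2R(t-2)+4$ lines, taken with the sign $(-1)^{g_t}$ on $A_i$. Put
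\[
P_t=\sum_{i=1}^RS_{t,i}\prod_{i'\ne i}A_{i'}^2-\eta_t\,z^{2Rt},\qquad 0<\eta_2\ll\dots\ll\eta_N\ll1.
\]
This is a form of degree $2Rt$. On $A_i$ the sum reduces to its $i$-th term. That term has simple zeros at the jumps of $g_t$. It has double zeros at the $4(R-1)$ points where $A_i$ meets the other $A_{i'}$, and is non-negative near them. So $P_t$ has $4Rt$ simple zeros on $A_i$: one near each jump, and one on either side of each of these nodes.

Move the jumps of $g_t$ to the nearby zeros of $P_t$, and put $g_t=1$ on the small arcs around the nodes where $P_t<0$. These arcs increase strictly with $t$, so (A) still holds.

Now let $Q$ be a non-singular hyperbolic curve very close to $A_1\cdots A_R$. It is admissible by Lemma \ref{lem:stable}. Near each node of $A_1\cdots A_R$, the function $g_t$ is constant and $P_t$ does not vanish. So the functions $g_t$ carry over to $\RR Q$, where they satisfy (A) and (B). Let $F_N$ be given by Proposition \ref{prop:bundles}.

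Each ellipse of $B$ crosses $Q$ in $4R$ points, away from the jumps and from the smoothed nodes. It therefore meets $F_N$ in $4RN$ convex nodes. By Lemma \ref{lem:union}, $F_N\cup B$ is admissible of degree $2d$. Let $C$ be a non-singular hyperbolic curve close to it. Then $C$ is maximally inflected and lies in $\RR^2$.

By Step 2 and Proposition \ref{prop:bundles}, for $t<N$ a jump of $g_t$ of rank $m$ on $A_i$ over $J_{i,l}$ gives two inflection points of $C$. They lie on $O_{\beta+(l-1)N+m}$ if $l\ge1$, and on $O_m$ if $l=0$.

\medskip
\emph{Step 5: choice of the triplings.} Let $1\le x\le N-5$ and $t=x+4$. Suppose that $\mu_{x,i}(j)>0$, so that $3\le m(j)\le t-2$. Then $g_t$ has a jump on $A_i$ over $J_{i,l(j)}$ whose inflection points lie on $O_j$. Indeed, if $l(j)\ge1$ we take a jump of rank $m(j)$. If $l(j)=0$ we take one of rank $j$, which exists because $j\le m(j)$.

We ask for $\lfloor R^2N^2\mu_{x,i}(j)\rfloor$ successive triplings at this jump. Each adds four inflection points to $O_j$. For given $x$ and $i$, at most $R(2x-1)\le2R(t-2)$ triplings are requested. By \eqref{eq:budget}, we can grant all but at most $N\sigma_i$ of them. Any further triplings required in Step 3 are made arbitrarily.

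Let $b'_j$ be four times the number of triplings granted for $O_j$. Then
\[
b'_j\le I_j(C)\qquad\text{and}\qquad b'_j\le4R^2N^2\mu(j)\le b_j .
\]
By \eqref{eq:used}, at most $2RN^3$ requests are refused. At most $N(d+R)\le2Nd$ of the numbers $\mu_{x,i}(j)$ are non-zero, which bounds the loss due to rounding. The measures $\mu_x$ have total mass $(N-5)^2/N^2$. Since $d-2N<RN\le d$ and $N^3\le d$, we get
\[
\sum_jb'_j\ \ge\ 4R^2(N-5)^2-8RN^3-8Nd\ =\ 4d(d-1)-O(d^2/N),
\]
with an absolute implied constant. The sequences $(I_j(C))$ and $(b_j)$ both dominate $(b'_j)$, and both have sum $4d(d-1)$. Hence
\[
\sum_j|I_j(C)-b_j|\le2\Bigl(4d(d-1)-\sum_jb'_j\Bigr)=O(d^2/k).
\]
This proves Theorem \ref{thm:asym}. \qed

\end{document}
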